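\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\pv}{p_T^{\rm veto}}
\newcommand{\bz}{\hat\beta_0}
\newcommand{\ep}{\epsilon}
\newcommand{\Lp}{L_\perp}
\newcommand{\pmx}{p_{\max}}
\newcommand{\veto}{{\rm veto}}
\newcommand{\Li}{{\rm Li}}

\title{Jet-veto resummation to all logarithmic orders at large $n_f$\\ in boson production processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resummation of jet-veto logarithms in color-singlet production has recently reached N$^3$LL accuracy, through a semi-numerical calculation of the three-loop collinear anomaly. We compute the term with the highest power of $n_f$ in the anomaly at every loop order, for any jet radius $R$. This gives the $n_f^2$ term of $d_3^\veto$ and the $n_f^3$ term of $d_4^\veto$ analytically, including their $R$-independent constants. The latter first enters at N$^4$LL. We also obtain the corresponding terms of the non-singlet quark beam function at all orders, as finite integrals. For $R\le1$ we show that the large-$n_f$ series for the anomaly has no renormalons and converges, and we determine its radius of convergence exactly. The other color structures at four loops are not computed.
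\end{abstract}

\section{Introduction}

Many LHC analyses select events that contain no energetic jets, most often to remove top-quark backgrounds from $W^+W^-$ and Higgs boson samples. The selection introduces a scale $\pv$ well below the mass $Q$ of the produced system, and logarithms of $Q/\pv$ have to be resummed. The jet definition enters this resummation through the collinear anomaly, also called the rapidity anomalous dimension, and through the boundary terms of the beam and soft functions.

The resummation was developed up to NNLL in Refs.~\cite{BSZ,BN,BMSZ,BNR,STWZ}. The two-loop soft and beam functions followed in Refs.~\cite{soft2,beam2,Bell}. Campbell, Ellis, Neumann and Seth~\cite{CENS} used them to reach N$^3$LL$_{\rm p}$ accuracy for single bosons and boson pairs. They approximated the three-loop anomaly $d_3^\veto$ by its leading logarithm of $R$~\cite{AW,DDSS,smallR}. Abreu, Gaunt, Monni, Rottoli and Szafron have since computed $d_3^\veto$ semi-numerically~\cite{three} and completed the N$^3$LL resummation~\cite{N3LL}. To our knowledge, the only published information on clustering effects beyond three loops is the tower of leading logarithms of $R$~\cite{DDSS,smallR}.

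In this paper we determine one color structure of the anomaly completely, at every loop order. It is the term $C_B(T_Fn_f)^{n-1}$ at $n$ loops, where $C_B=C_F$ for incoming quarks and $C_A$ for incoming gluons. We do the same for the non-singlet quark beam function. The Drell-Yan hard function is already known in this limit~\cite{GM}, so the non-singlet vetoed cross-section is then fixed at leading $n_f$ to any logarithmic order. Knowledge of all orders also lets us prove that the series for the anomaly converges.

We rely on established methods for summing chains of quark bubbles~\cite{PMP,Broadhurst,Beneke}. The need to keep the decay of the gluon for non-inclusive observables was pointed out in Ref.~\cite{NS}, and jets were treated in this way in Ref.~\cite{FNO}. The closest all-order calculation is that of Scimemi and Vladimirov for transverse-momentum distributions~\cite{SV}, where there is no clustering. The subtraction of an inclusive reference observable follows Refs.~\cite{BSZ,soft2,three}.

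Section~\ref{sec:fact} sets up the factorization formula at large $n_f$. We compute the anomaly and study its convergence in Section~\ref{sec:anom}, and treat the beam function in Section~\ref{sec:beam}. Section~\ref{sec:comp} compares with earlier results, Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:conc} concludes. The longer derivations are in the appendices.

\section{Jet-veto factorization at large $n_f$}
\label{sec:fact}

We take jets defined by the anti-$k_T$, Cambridge-Aachen or $k_T$ algorithm, with four-momentum recombination and a veto at all rapidities. In the conventions of Ref.~\cite{CENS}, the Drell-Yan cross-section at leading power in $\pv/Q$ is
\begin{equation}
d\sigma(\pv)=d\sigma_0\,|C^V(-Q^2,\mu)|^2\left(\frac{Q}{\pv}\right)^{-2F(\pv,R,\mu)}e^{2h(\pv,\mu)}\,\bar B_q\,\bar B_{\bar q}\,.
\label{eq:fact}
\end{equation}
The exponent $h$ vanishes at $\mu=\pv$. The reduced beam functions $\bar B$ are convolutions of kernels $\bar I_{ij}$ with parton distributions. With $a=\alpha_s(\mu)/4\pi$, the boundary terms are defined at $\mu=\pv$ by
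\begin{equation}
F=\sum_{n\ge1}a^n\,d_n^\veto(R,B)\,,\qquad \bar I_{qq}=\delta(1-z)+\sum_{n\ge1}a^n\,{\cal R}^{(n)}_{qq}(z,R)\,.
\end{equation}
Resummation at N$^n$LL requires $d_n^\veto$ and ${\cal R}^{(n-1)}$. We keep the terms proportional to $n_f^{n-1}$ in both, and write
\begin{equation}
d_n^\veto(R,B)=4C_B\,\bz^{\,n-1}\,\hat d_n(R)+{\cal O}(n_f^{n-2})\,,\qquad \bz=-\frac43T_Fn_f\,,\qquad b=\bz a\,.
\end{equation}

A diagram of order $g^{2n}$ has at least two vertices on the incoming partons or Wilson lines, and each quark loop has at least two vertices. With $n-1$ quark loops, it therefore consists of one gluon dressed by a chain of bubbles. A cut through the chain produces one gluon or one quark pair. All three algorithms then act in the same way: the pair forms one jet if its separation $\Delta R$ is less than $R$, and two jets otherwise.

\subsection{Emission of a quark pair}

Let the quarks have transverse momenta $p\,e^{\pm\eta/2}$, rapidity difference $y$ and azimuthal difference $\phi\in[-\pi,\pi]$, so that $\Delta R^2=y^2+\phi^2$. Define
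\begin{equation}
D=\cosh y-\cos\phi\,,\qquad S=\cosh y+\cosh\eta\,.
\end{equation}
The mass, transverse mass and transverse momentum of the pair, and the transverse momentum of its harder member, are
\begin{equation}
m^2=2p^2D\,,\qquad m_T^2=2p^2S\,,\qquad k_T^2=m_T^2-m^2\,,\qquad \pmx^2=p^2e^{|\eta|}\,.
\end{equation}

A soft gluon of virtuality $m^2$ is polarized along the eikonal current. In its rest frame it decays with the distribution $\frac{3}{8\pi}(1-c)\,d\Omega$. Here $c=\sinh^2y/(DS)$ is the squared cosine of the angle between the quark and that current. The emission probability, differential in the rapidity $\bar y$ of the pair, is
\begin{equation}
dP=4C_B\,d\bar y\,\frac{dk_T^2}{m_T^2}\,\frac{dm^2}{m^2}\,\varrho(m^2)\,\frac{3}{8\pi}(1-c)\,d\Omega\,.
\end{equation}
The cut bubble and the two dressed propagators give
\begin{equation}
\varrho(m^2)=\frac{-\bz a^2}{\big|1+b\ln(e^{-5/3}m^2/\mu^2)-i\pi b\big|^2}
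=-\frac1{\bz}\int_0^\infty du\,e^{-u/b}\,\frac{\sin\pi u}{\pi}\left(\frac{e^{5/3}\mu^2}{m^2}\right)^{u}.
\label{eq:rho}
\end{equation}
Integrals over the Borel variable $u$ stand for power series in $b$, with $u^{n-1}\to(n-1)!\,b^n$. The two forms of the two-body phase space are related by $dm^2dk_T^2d\Omega=4p^4\,d\ln p^2\,d\eta\,dy\,d\phi$. Hence
\begin{equation}
dP=4C_B\,\varrho(m^2)\,d\bar y\,d\ln p^2\,d\Pi\;w\,,\qquad d\Pi=d\eta\,dy\,d\phi\,,\qquad w=\frac{3}{8\pi}\,\frac{1-c}{DS}\,.
\label{eq:dP}
\end{equation}

Now let the pair be collinear to an incoming quark, which keeps a momentum fraction $z$. Appendix~\ref{app:coll} shows that Eq.~\eqref{eq:dP} still holds, with $d\bar y\to dz/(1-z)$ and $w$ replaced by
\begin{equation}
w_z=\frac{3}{8\pi DS}\left[\frac{z(1-c)}{N}+\frac{(1-z)^2(1-x)}{4N^2}\left(1+\frac{\sinh^2\eta+\sinh^2y}{S^2}\right)\right],
\label{eq:wz}
\end{equation}
where $x=m^2/m_T^2=D/S$ and $N=1-(1-z)x$. At $z=1$ this reduces to $w$.

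\subsection{Rapidity logarithms and the reference observable}

Virtual corrections to the beam and soft functions are scaleless, as is unrestricted real emission. For one chain, their product is therefore one minus the probability of a vetoed emission. We assign the pair to the beam in whose hemisphere its total momentum lies, in the frame where the boson has zero rapidity. At leading power this gives, for each beam,
\begin{equation}
\frac{\theta(1-z-m_T/Q)}{1-z}\;\to\;\frac1{(1-z)_+}+\delta(1-z)\left[\ln\frac{Q}{\pv}+\ln\frac{\pv}{m_T}\right].
\label{eq:plus}
\end{equation}
No rapidity regulator is needed, because the collinear probability goes over into the soft one as $z\to1$. Comparing the first logarithm with Eq.~\eqref{eq:fact} shows that $F$ is the vetoed probability per unit rapidity. The other terms belong to $\bar I_{qq}$.

As a reference observable we veto the total transverse momentum $k_T$ of the cut chain. It contains all the poles of dimensional regularization and is computed in Appendix~\ref{app:ren}. The jet veto differs from it by
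\begin{equation}
\theta(\Delta R-R)\left[\theta(\pmx-\pv)-\theta(k_T-\pv)\right].
\label{eq:diff}
\end{equation}
This vanishes when the quarks are collinear, when either is soft, and when $p\to0$ or $p\to\infty$. It can thus be integrated in four dimensions.

\section{The collinear anomaly coefficient to all orders}
\label{sec:anom}

With $\Lp=2\ln(\mu/\pv)$, the integral over the overall scale of the pair is
\begin{equation}
\int d\ln p^2\left(\frac{\mu^2}{m^2}\right)^u\left[\theta(\pmx-\pv)-\theta(k_T-\pv)\right]=\frac{e^{u\Lp}}{u}\left[\left(\frac{\pmx^2}{m^2}\right)^u-\left(\frac{k_T^2}{m^2}\right)^u\right].
\label{eq:scale}
\end{equation}
Adding the reference term from Appendix~\ref{app:ren}, we obtain
\begin{align}
F&=\frac{4C_B}{\bz}\left\{\int_0^\infty\frac{du}{u}\,e^{-u/b}\left[e^{u(5/3+\Lp)}\,\Phi(u,R)-1\right]-\int_0^b\frac{db'}{b'}\left[G(b')-1\right]\right\},
\label{eq:F}\\
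\Phi(u,R)&=1+\frac{\sin\pi u}{\pi}\int_{\Delta R>R}d\Pi\;w\left[\left(\frac{k_T^2}{m^2}\right)^u-\left(\frac{\pmx^2}{m^2}\right)^u\right].
\label{eq:Phi}
\end{align}
The function $G(b)=\sum_nG_nb^n$ is
\begin{equation}
G(b)=\frac{\Gamma(4+2b)}{6\,\Gamma(1-b)\Gamma(1+b)\Gamma(2+b)^2}
=1+\frac53b-\frac{b^2}{3}+\Big(\frac13-2\zeta_3\Big)b^3-\Big(\frac13+\frac{10}3\zeta_3-3\zeta_4\Big)b^4+\dots
\label{eq:G}
\end{equation}
Using $db/d\ln\mu=-2b^2$, one finds $dF/d\ln\mu=2\Gamma_{\rm cusp}$, with $\Gamma_{\rm cusp}=4C_Ba\,G(b)$. This is the known large-$n_f$ cusp anomalous dimension~\cite{BB}.

Expanding Eq.~\eqref{eq:F} in $b$ gives every coefficient, for any $R>0$, as one finite integral:
\begin{equation}
\hat d_n(R)=\frac{(5/3)^n-G_n}{n}+\frac1{n\pi}\int_{\Delta R>R}d\Pi\;w\;{\rm Im}\left[(L_k+i\pi)^n-(L_p+i\pi)^n\right],
\label{eq:dn}
\end{equation}
where $L_k=\frac53+\ln(k_T^2/m^2)$ and $L_p=\frac53+\ln(\pmx^2/m^2)$.

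\subsection{Dependence on the jet radius}

For $-1<{\rm Re}\,u<0$ the integral in Eq.~\eqref{eq:Phi} converges at $R=0$. The $k_T$ term then integrates to $-\pi/\sin\pi u$ and cancels the leading 1, leaving
\begin{equation}
\Phi_0(u)\equiv\Phi(u,0)=-\frac{\sin\pi u}{\pi}\int d\Pi\;w\left(\frac{\pmx^2}{m^2}\right)^u.
\label{eq:Phi0def}
\end{equation}
This function carries all the information that an expansion in small angles cannot supply. In Appendix~\ref{app:Phi0} we reduce it to Gamma functions and a single sum:
\begin{align}
\Phi_0(u)&=\frac{3(2+u)}{2(1+2u)(3+2u)}\left[\frac{\Gamma(1+u)^2}{\Gamma(1+2u)}+\frac{\sin\pi u}{\pi}\left(\frac{3X-Y}{2u}-U\right)\right]\nonumber\\
&\quad+\frac{3\sin\pi u}{4\pi(3+2u)}\left[Y+\frac{u(2+u)}{(1+u)^2}X\right].
\label{eq:Phi0}
\end{align}
Here $(u)_n$ denotes the rising factorial, and
\begin{gather}
X=\frac{\Gamma(1-u)\,\Gamma(1+u/2)^2}{\Gamma(1+u)\,\Gamma(1-u/2)^2}\,,\qquad Y=\frac{16^{-u}}{X}\,,\nonumber\\
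U=u\sum_{n\ge0}\left[\frac{(u)_n}{n!}\right]^2\tau(u+2n)\,,\qquad \tau(s)=\frac1{s^2}+2\sum_{j\ge1}\frac{(-1)^j}{(s+j)^2}\,.
\label{eq:XYU}
\end{gather}

To restore $R$ we subtract the integral over the disc $\Delta R<R$. Set $y=r\cos\psi$, $\phi=r\sin\psi$ and $\sigma=2+2\cosh\eta$. The integrand of Eq.~\eqref{eq:Phi} becomes
\begin{equation}
\frac{3}{2\pi}(2D)^{-u}\left[\frac1{(2D)(2S)}-\frac{4\sinh^2y}{(2D)^2(2S)^2}\right]\left[\Big(\sigma-4\sin^2\frac\phi2\Big)^u-e^{u|\eta|}\right],
\end{equation}
with $2S=\sigma+4\sinh^2(y/2)$. It equals $r^{-2-2u}$ times a function that is analytic in $r^2$ for $|r|<\pi$. We write its integral over $\psi$ and $\eta$ as $3\sum_kA_k(u)\,r^{2k-2-2u}$. Then, for $R<\pi$,
\begin{equation}
\Phi(u,R)=\Phi_0(u)+\frac{3\sin\pi u}{2\pi}\sum_{k\ge0}\frac{A_k(u)}{u-k}\,R^{2k-2u}\,.
\label{eq:Rexp}
\end{equation}

Only two families of $\eta$ integrals occur in the Taylor expansion:
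\begin{equation}
\kappa_j=\int d\eta\,\sigma^{u-j}=\frac{\Gamma(j-u)^2}{\Gamma(2j-2u)}\,,\qquad \lambda_j=\int d\eta\,e^{u|\eta|}\sigma^{-j}\,.
\end{equation}
Integration by parts, with $\partial_\eta^2\sigma^{-j}=j^2\sigma^{-j}-2j(2j+1)\sigma^{-j-1}$, gives
\begin{equation}
\lambda_1=1+2u\sum_{n\ge1}\frac{(-1)^{n-1}}{n-u}\,,\qquad \lambda_{j+1}=\frac{(j^2-u^2)\lambda_j-2u\,4^{-j}}{2j(2j+1)}\,.
\end{equation}
In terms of $e_j=\kappa_j-\lambda_j$, the first three coefficients are
\begin{align}
A_0&=e_1-2e_2\,,\nonumber\\
A_1&=-\frac{10-u}{12}\,e_2+3e_3-\frac u2(\kappa_2-\kappa_3)\,,\nonumber\\
A_2&=\frac{(1+u)^2}{576}\,e_1-\frac{7-10u+u^2}{288}\,e_2+\frac{13-2u}{12}\,e_3-\frac{15}4\,e_4\nonumber\\
&\quad+u\left[\frac{1-2u}{96}\,\kappa_2+\frac{3u}{16}\,\kappa_3-\frac{3+u}{8}\,\kappa_4\right].
\label{eq:Ak}
\end{align}
The factor $R^{-2u}$ in Eq.~\eqref{eq:Rexp} sums all logarithms of $R$ in this color structure, at each power of $R^2$.

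\subsection{The functions $d_3^\veto$ and $d_4^\veto$}

Write $\Phi=1+\sum_{n\ge2}\varphi_n(R)\,u^n$. Equation~\eqref{eq:F} gives
\begin{align}
\hat d_2&=\frac{14}9+\varphi_2\,,\qquad
\hat d_3=\frac{116}{81}+\frac23\zeta_3+2\varphi_3+\frac{10}3\varphi_2\,,\nonumber\\
\hat d_4&=\frac{163}{81}+\frac56\zeta_3-\frac34\zeta_4+6\varphi_4+10\varphi_3+\frac{25}3\varphi_2\,.
\label{eq:dphi}
\end{align}
The expansions in $u$ are collected in Appendix~\ref{app:exp}. With $\ell=\ln2$ and $L=\ln R$, the three-loop result is
\begin{align}
\hat d_3&=\Big(\frac{23}3-8\ell\Big)L^2+\Big(-\frac{257}9+\frac{40}3\ell+8\zeta_2\Big)L\nonumber\\
&\quad+\frac{4627}{162}-\frac23\ell+8\ell^2+\frac{32}3\ell^3-\frac{46}3\zeta_2-\frac{19}3\zeta_3+\dots\,,
\label{eq:d3}
\end{align}
where the dots vanish as $R\to0$. At four loops we find
\begin{align}
\hat d_4&=\Big(16\ell-\frac{46}3\Big)L^3+\Big(\frac{257}3-40\ell-24\zeta_2\Big)L^2\nonumber\\
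&\quad+\Big(-\frac{3931}{18}+\frac{136}3\ell+89\zeta_2-24\zeta_2\ell+42\zeta_3\Big)L\nonumber\\
&\quad+\frac{23536}{81}-\frac{622}9\ell-\frac{124}3\ell^2-32\ell^3-28\ell^4-\frac{346}3\zeta_2+32\zeta_2\ell\nonumber\\
&\quad-\frac{731}{12}\zeta_3+78\zeta_3\ell-\frac{345}4\zeta_4+96\,\Li_4\Big(\frac12\Big)+\dots
\label{eq:d4}
\end{align}
In numerical form, and including the power corrections through $R^4$,
\begin{align}
\hat d_3&=2.12149L^2-6.15412L+2.66017\nonumber\\
&\quad+R^2(1.09475-0.52959L)-R^4(0.02334-0.01062L)+\dots\,,\label{eq:d3num}\\
\hat d_4&=-4.24298L^3+18.46236L^2-17.44505L+0.54700\nonumber\\
&\quad+R^2(1.58876L^2-6.56847L+6.01804)\nonumber\\
&\quad-R^4(0.03186L^2-0.14005L+0.12965)+\dots\label{eq:d4num}
\end{align}
For $T_F=\frac12$ these enter as $d_3^\veto\supset\frac{16}9C_Bn_f^2\,\hat d_3$ and $d_4^\veto\supset-\frac{32}{27}C_Bn_f^3\,\hat d_4$.

\subsection{Convergence of the series}
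\label{sec:conv}

Bubble chains usually produce factorially growing coefficients, as they do for the transverse-momentum anomaly in impact-parameter space~\cite{SV}. The jet veto behaves differently. We now show that, for $0<R\le1$, the function $\Phi(u,R)$ is entire in $u$, and that the series $\sum_n\hat d_n(R)\,b^n$ has radius of convergence
\begin{equation}
b_c(R)=\left[\pi^2+\Big(\frac53-2\ln\sinh\frac R2\Big)^2\right]^{-1/2}.
\label{eq:bc}
\end{equation}
The argument builds on the connection between renormalons and non-analytic dependence on a gluon mass~\cite{BBB}.

Let $P$ be the transverse momentum of the leading jet, and let $\omega(\xi)$ be the density of the measure $w\,d\Pi$ in $\ln\xi$, where $\xi=m^2/P^2$. For $-1<{\rm Re}\,u<0$, Eq.~\eqref{eq:Phi} reads
\begin{equation}
\Phi(u,R)=-\frac{\sin\pi u}{\pi}\int_0^\infty d\xi\,\xi^{-1-u}\,\omega(\xi)\,.
\label{eq:Mellin}
\end{equation}
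Put $\xi_0=\sinh^2(R/2)$. Appendix~\ref{app:omega} establishes three properties of $\omega$.
\begin{enumerate}
\item For $\xi<\xi_0$ it is given by a power series in $\xi$ that converges for $|\xi|<\xi_0$.
\item For $\xi\ge6$ it is given by a power series in $1/\xi$, without a constant term, that converges for $|\xi|>4$.
\item Its second derivative diverges as $\xi$ approaches $\xi_0$ from below.
\end{enumerate}

Choose $\xi_a<\xi_0$. Integrating the first series term by term shows that
\begin{equation}
-\frac{\sin\pi u}{\pi}\int_0^{\xi_a}d\xi\,\xi^{-1-u}\omega(\xi)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,(\xi_ae^{i\theta})^{-u}\,\omega(-\xi_ae^{i\theta})\,.
\end{equation}
The same identity, with the opposite sign, turns the range $\xi>6$ into a circle of radius 6 on which the second series is used. In the remaining range we write $\sin\pi u$ as two exponentials. The result is
\begin{equation}
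e^{5u/3}\,\Phi(u,R)=\int d\nu(\chi)\,e^{u\chi}\,.
\label{eq:nu}
\end{equation}
Here $\nu$ is a finite complex measure on the boundary of the rectangle
\begin{equation}
\frac53-\ln6\le{\rm Re}\,\chi\le\frac53-\ln\xi_a\,,\qquad |{\rm Im}\,\chi|\le\pi\,.
\end{equation}
On the horizontal edges $\chi=\frac53-\ln\xi\pm i\pi$, its density is $\mp\omega(\xi)/2\pi i$.

Because the support is bounded, $\Phi$ is entire. There are thus neither infrared nor ultraviolet renormalons. Equation~\eqref{eq:F} now gives
\begin{equation}
n\,\hat d_n=\int d\nu(\chi)\,\chi^n-G_n\,.
\end{equation}
The series for $G$ has radius $5/2$, which exceeds $b_c$ and plays no role. The largest value of $|\chi|$ is reached at the right-hand corners of the rectangle. Letting $\xi_a\to\xi_0$ shows that the radius of convergence is at least $b_c$.

Suppose that it were larger. Then $\int d\nu(\chi)/(s-\chi)$ would continue analytically from $s=\infty$ through the point $\chi_*=\frac53-\ln\xi_0+i\pi$, for which $|\chi_*|=1/b_c$. This point is in the interior of the upper edge, and the other three edges give contributions that are analytic there. The Cauchy transform of $\omega$ along the upper edge would therefore continue through $\chi_*$ from above. Since $\omega$ is real, it is proportional to the imaginary part of the boundary value of that transform. It would then be real-analytic at $\xi_0$, which contradicts the third property. This proves Eq.~\eqref{eq:bc}.

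The scale that limits the convergence is $m=\pv\sinh(R/2)$. It is the smallest mass at which a pair with $k_T=\pv$ can share its transverse momentum equally and still form two jets.

\section{Reduced beam functions}
\label{sec:beam}

The non-singlet kernel follows from the remaining terms in Eq.~\eqref{eq:plus}. We set $\mu=\pv$, since other scales are reached by the renormalization group. The reference part is given in Eqs.~\eqref{eq:K} and \eqref{eq:finite}.

For the clustering part we need Eq.~\eqref{eq:scale} and one further integral. For any transverse momentum $P$ proportional to $p$,
\begin{equation}
\int d\ln p^2\left(\frac{\mu^2}{m^2}\right)^u\theta(P-\pv)\ln\frac{\pv}{m_T}=\frac1{2u}\left(\frac{P^2}{m^2}\right)^u\left[\ln\frac{P^2}{m_T^2}-\frac1u\right].
\end{equation}
Denote by $[\![f(P)]\!]$ the difference $f(k_T)-f(\pmx)$, and let $L_P=\frac53+\ln(P^2/m^2)$. To all orders,
\begin{align}
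\bar I_{qq}-\bar I_{qq}^{\rm ref}&=-\frac{2C_F}{\bz}\int_0^\infty du\,e^{-u/b}\,\frac{\sin\pi u}{\pi u}\int_{\Delta R>R}d\Pi\,\bigg\{\frac{2w_z}{(1-z)_+}\,[\![e^{uL_P}]\!]\nonumber\\
&\hspace{4cm}+\delta(1-z)\,w\,\Big[\!\!\Big[e^{uL_P}\Big(\ln\frac{P^2}{m_T^2}-\frac1u\Big)\Big]\!\!\Big]\bigg\}.
\label{eq:beam}
\end{align}
The expansion starts at order $a^2$, and each coefficient is a finite integral. In particular, the three-loop boundary term needed at N$^4$LL has the $n_f^2$ part
\begin{align}
{\cal R}^{(3)}_{qq}&=-2C_F\bz^2\,\bigg\{\frac{1+z^2}{(1-z)_+}\Big[\frac{116}{81}+\frac23\zeta_3+\frac{26}9\ln z+\frac{25}{18}\ln^2z+\frac5{18}\ln^3z\Big]\nonumber\\
&\quad+(1-z)\Big[\frac{22}9+\frac{17}9\ln z+\frac23\ln^2z\Big]+\delta(1-z)\Big[\frac{16}{729}+\frac{17}6\zeta_2-\frac{85}{27}\zeta_3+\frac{11}{12}\zeta_4\Big]\nonumber\\
&\quad+\int_{\Delta R>R}d\Pi\,\bigg(\frac{2w_z}{(1-z)_+}[\![L_P^2]\!]+\delta(1-z)\,w\,\Big[\!\!\Big[L_P^2\ln\frac{P^2}{m_T^2}-\frac{L_P^3}3\Big]\!\!\Big]\bigg)\bigg\}.
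\label{eq:R3}
\end{align}

For small $r$, the average of $w_z$ over $\psi$ tends to that of $\frac12(1+z^2)w$. At any loop order and for $z<1$, the logarithms of $R$ in ${\cal R}^{(n)}_{qq}$ that are not power suppressed are therefore those of $d_n^\veto$, multiplied by $-(1+z^2)/[2(1-z)]$. We have not evaluated the remaining $z$-dependent integrals in closed form.

\section{Comparison with earlier results}
\label{sec:comp}

At two loops, Eqs.~\eqref{eq:Phi0} and \eqref{eq:Rexp} give
\begin{align}
\frac{\varphi_2}6&=\Big(\frac23\ell-\frac{23}{36}\Big)\ln R+\frac{157}{108}-\frac{\pi^2}{18}-\frac89\ell-\frac23\ell^2\nonumber\\
&\quad+\Big(\frac{3071}{86400}-\frac7{360}\ell\Big)R^2+\Big(\frac{53}{30240}\ell-\frac{168401}{101606400}\Big)R^4+\dots
\end{align}
These are the coefficients $c_L^f$, $c_0^f$, $c_2^f$ and $c_4^f$ of Refs.~\cite{BSZ,BNR}, as listed in Ref.~\cite{CENS}. The constant $14/9$ in Eq.~\eqref{eq:dphi} reproduces the term $-\frac{224}{27}C_BT_Fn_f$ of $d_2^\veto$. At three loops, Eq.~\eqref{eq:d3} contains $64\times0.05893\,C_Bn_f^2\ln^2R$, in agreement with the leading logarithm of Ref.~\cite{smallR}.

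The transverse-momentum anomaly in impact-parameter space is obtained by replacing $\Phi$ with $e^{-2\gamma_Eu}\Gamma(1-u)/\Gamma(1+u)=1+\frac23\zeta_3u^3+{\cal O}(u^5)$. In terms of $\gamma_\nu=-2F$, the reference observable then exceeds it at three loops by $\frac{32}3C_B\bz^2\zeta_3$. This agrees with Eq.~(2.40) of Ref.~\cite{three}. At four loops the same replacement gives the term $C_Bn_f^3\big(\frac{10432}{2187}+\frac{160}9\zeta_3-\frac{16}9\zeta_4\big)$ of $\gamma_\nu$, known from Refs.~\cite{DMV,MZZ}. For the beam function, Eq.~\eqref{eq:K} reproduces the one-loop remainder $C_F[2(1-z)-\zeta_2\,\delta(1-z)]$.

Two further checks test the dependence on $u$ away from the origin. Appendix~\ref{app:omega} shows that $\omega=1-\xi+\dots$ at small $\xi$ and $\omega=9/\xi^3+\dots$ at large $\xi$. Equation~\eqref{eq:Mellin} therefore requires $\Phi(1,R)=1$ and $\Phi(-3,R)=9$. The poles of the integral in Eq.~\eqref{eq:Phi0J} give $\Phi_0(1)=93/320$ and $\Phi_0(-3)=9$. At these points the sum in Eq.~\eqref{eq:Rexp} contributes $-\frac32A_1(1)=227/320$ and zero, respectively. Both conditions hold.

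We have not compared Eq.~\eqref{eq:d3num} with the numerical three-loop results of Ref.~\cite{three}. It provides an analytic benchmark for their $n_f^2$ part.

\section{Numerical results}
\label{sec:num}

Table~\ref{tab} evaluates our formulas at several jet radii. For $R=0.4$ the new terms are
\begin{equation}
d_3^\veto\supset18.37\,C_Bn_f^2\,,\qquad d_4^\veto\supset-44.4\,C_Bn_f^3\,.
\end{equation}

\begin{table}[h]
\centering
\caption{The coefficients $\hat d_n$, including terms through $R^4$, and the radius of convergence.\label{tab}}
\medskip
\begin{tabular}{c|cccc}
$R$ & $\hat d_2$ & $\hat d_3$ & $\hat d_4$ & $b_c$\\ \hline
0.2 & 3.082 & 18.14 & 95.0 & 0.143\\
0.4 & 2.362 & 10.33 & 37.4 & 0.172\\
0.5 & 2.137 & 8.31 & 25.7 & 0.184\\
0.7 & 1.812 & 5.75 & 13.5 & 0.205
\end{tabular}
\end{table}

The leading logarithm of $R$ is a poor guide to these numbers. At $R=0.4$ it supplies only $1.78$ of $\hat d_3=10.33$, and $3.26$ of $\hat d_4=37.4$. The prescription $\ln^2R\to\ln^2(R/R_0)$ with $\frac12<R_0<2$, used in Refs.~\cite{smallR,CENS}, gives $0.1<\hat d_3<5.5$ and does not cover the true value. Ref.~\cite{N3LL} also notes large subleading logarithms in the full three-loop anomaly.

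As an illustration, take Higgs production with $Q=125$~GeV, $\pv=30$~GeV, $R=0.4$, $n_f=5$ and $\alpha_s(\pv)=0.14$. The leading-$n_f$ terms in $F$ change $\ln\sigma$ by $+0.033$, $-0.0054$ and $+0.0007$ at two, three and four loops. The series converges for $\alpha_s<0.65$. If $\bz$ is replaced by the full one-loop coefficient $23/3$, it still converges for $\alpha_s<0.28$. That replacement should not be used to estimate the other color structures. Already at two loops it predicts the wrong sign for the $C_BC_A\ln R$ term.

\section{Conclusions}
\label{sec:conc}

We have obtained the leading-$n_f$ part of the jet-veto collinear anomaly, and of the non-singlet quark beam function, to all loop orders and for any jet radius. The three- and four-loop anomaly coefficients are given analytically in Eqs.~\eqref{eq:d3} and \eqref{eq:d4}. The latter, with Eq.~\eqref{eq:R3}, supplies the terms with the highest power of $n_f$ in these two ingredients of N$^4$LL resummation. For $R\le1$ the series for the anomaly converges, with the radius in Eq.~\eqref{eq:bc}.

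These results do not raise the logarithmic accuracy of predictions in full QCD. That will require the other color structures of $d_4^\veto$ and the complete three-loop beam functions. Nor does the absence of renormalons exclude hadronization corrections of order $\Lambda_{\rm QCD}/\pv$~\cite{BNR,DMS}. Such corrections involve a soft gluon in addition to the one that forms the jet, so we expect them to appear at the next order in $1/n_f$.

\appendix

\section{Renormalization of the bubble chain}
\label{app:ren}

We work in $d=4-2\ep$ and absorb the $\overline{\rm MS}$ factors into the bare coupling $a_0$. At large $n_f$ it obeys $\bz a_0/\ep=\mu^{2\ep}b/(\ep+b)$. A chain of $n-1$ bubbles multiplies the one-gluon result by $[\bz a_0{\cal D}(\ep)/\ep]^{n-1}$, where
\begin{equation}
{\cal D}(\ep)=\frac{6e^{\ep\gamma_E}\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)}=1+\frac53\ep+\dots
\end{equation}
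The sum over its cuts replaces $\delta(m^2)$ by $-(\sin\pi\bar u/\pi)(m^2)^{-1-\bar u}$, with $u=n\ep$ and $\bar u=u-\ep$. For the reference observable, all mass integrals follow from
\begin{equation}
-\frac{\sin\pi\bar u}{\pi}\int_0^\infty\frac{dm^2\,(m^2)^{-1-\bar u}}{(k_T^2+zm^2)^{1+s}}=\frac{\Gamma(1+\bar u+s)}{\Gamma(1+\bar u)\Gamma(1+s)}\,\frac{z^{\bar u}}{(k_T^2)^{1+\bar u+s}}\,.
\label{eq:mint}
\end{equation}
The transverse measure is $e^{\ep\gamma_E}(k_T^2)^{-\ep}dk_T^2/\Gamma(1-\ep)$, integrated over $k_T>\pv$. Define
\begin{equation}
{\cal S}[{\cal F}]=\sum_{n\ge1}\frac{{\cal F}(\ep,n\ep)}{n}\left(\frac b{\ep+b}\right)^n,\qquad f(\ep,u)=G(-\ep)\,{\cal D}(\ep)^{u/\ep}\,e^{u\Lp}\,.
\end{equation}
Setting $z=1$ and $s=0$ in Eq.~\eqref{eq:mint} gives $F^{\rm ref}_{\rm bare}=(4C_B/\bz)\,{\cal S}[f]$.

For the kernel we use the inclusive splitting probability in Eq.~\eqref{eq:incl}. The logarithm of $m_T$ in Eq.~\eqref{eq:plus} is generated by a derivative with respect to $s$. At $\mu=\pv$ the result is
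\begin{align}
\bar I^{\rm ref}_{qq,\rm bare}&=\delta(1-z)-\frac{2C_F}{\bz}\,{\cal S}[f{\cal K}]\,,\nonumber\\
{\cal K}&=z^{\bar u}\left[\frac{2z}{(1-z)_+}+(1-\ep)(1+\bar u)(1-z)\right]+\delta(1-z)\left[\psi(1+\bar u)+\gamma_E-\frac1u\right],
\label{eq:K}
\end{align}
where $\psi$ is the digamma function. This is the cumulative momentum-space counterpart of the result in Ref.~\cite{SV}.

For a single chain, renormalization just removes the poles. Expand ${\cal F}=\sum{\cal F}_{jk}\,\ep^ju^k$, with $j\ge0$ and $k\ge-1$, and consider the sum over $n$ for each $k$.
\begin{itemize}
\item For $k\ge1$, $\sum_nn^{k-1}[b/(\ep+b)]^n$ is a polynomial in $b/\ep$ with leading term $(k-1)!\,(b/\ep)^k$.
\item For $k=0$, the sum is $\ln(1+b/\ep)$.
\item For $k=-1$, it is $\Li_2[b/(\ep+b)]=\sum_n(-1)^{n-1}(H_n/n)(b/\ep)^n$, where $H_n$ is the harmonic number.
\end{itemize}
The finite part is therefore
\begin{equation}
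{\cal S}[{\cal F}]\Big|_{\ep^0}=\sum_{n\ge1}b^n\left[(n-1)!\,{\cal F}_{0n}+\frac{(-1)^{n-1}}n\big({\cal F}_{n0}+H_n{\cal F}_{n+1,-1}\big)\right].
\label{eq:finite}
\end{equation}
Since $f(0,u)=e^{u(5/3+\Lp)}$ and $f(\ep,0)=G(-\ep)$, the choice ${\cal F}=f$ gives Eq.~\eqref{eq:F} with $\Phi=1$. The choice ${\cal F}=f{\cal K}$ gives the reference kernel at every order, including the first two lines of Eq.~\eqref{eq:R3}.

\section{Collinear emission of a massive gluon}
\label{app:coll}

Let a quark of momentum $p_0$ emit a gluon of momentum $k$, with $\bar n\cdot p_0=1$ and $\bar n\cdot k=\bar z=1-z$. Then $2k\cdot p_0=m_T^2/\bar z$ and $t\equiv(p_0-k)^2=-Nm_T^2/\bar z$. For a real unit polarization vector $e$ with $e\cdot k=0$, emission from the quark and from the Wilson line gives
\begin{equation}
\Big({\cal A}-\frac{\not\!k\not\!e}{t}\Big)u(p_0)\,,\qquad {\cal A}=\beta-\frac\alpha N\,,\qquad \alpha=\frac{e\cdot p_0}{k\cdot p_0}\,,\qquad \beta=\frac{e\cdot\bar n}{\bar z}\,.
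\end{equation}
Squaring and projecting onto the beam function, we obtain
\begin{align}
{\cal T}(e)&=\frac14{\rm Tr}\Big[\not\!\bar n\Big({\cal A}-\frac{\not\!k\not\!e}t\Big)\not\!p_0\Big({\cal A}-\frac{\not\!e\not\!k}t\Big)\Big]
={\cal A}^2+\frac{\bar z(\alpha-\beta){\cal A}}N+\frac{\bar z^2}{N^2}\Big(\frac{1-x}{m_T^2}-x\alpha\beta\Big)\nonumber\\
&=\frac{4}{m_T^2N^2}\Big[z\,e_J^2-z\bar z\sqrt x\,e_Je_L+\frac{\bar z^2}4(1-x)(1-e_L^2)\Big].
\end{align}
In the last line $e_J$ and $e_L$ are the components of $e$, in the gluon rest frame, along the eikonal current and along $\bar n$. The cosine between these two directions is $\sqrt x$. We have used $\beta=-e_L/m$ and $\beta-\alpha=-2e_J/m_T$.

The decay into a quark along the direction $v$ selects the two polarizations orthogonal to $v$. Its weight is thus ${\rm Tr}\,{\cal T}-{\cal T}(v)$. The light-cone fractions of the quark give, up to a common sign,
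\begin{equation}
\sqrt x\,v_J=\frac{\sinh y}{S}\,,\qquad v_L=\frac{\sinh\eta+\sinh y}{S}\,.
\end{equation}
Terms odd in $y$ drop out, because the measurement is even in $y$. Dividing by the soft factor $4/m_T^2$ gives the bracket in Eq.~\eqref{eq:wz}. This is a form of the known triple-collinear splitting~\cite{CG}, adapted to our variables. If we instead sum over all $d-1$ polarizations, we find
\begin{equation}
\frac14{\rm Tr}\,{\cal T}=\frac z{k_T^2+zm^2}+\frac{(1-\ep)\,\bar z^2\,k_T^2}{2(k_T^2+zm^2)^2}\,,
\label{eq:incl}
\end{equation}
which replaces the factor $1/m_T^2$ of inclusive soft emission.

\section{The $R$-independent term}
\label{app:Phi0}

\subsection{Reduction to one integral}

Take $-1<u<0$. The integrand of Eq.~\eqref{eq:Phi0def} is $e^{u|\eta|}$ times
\begin{equation}
w\,(2D)^{-u}=\frac3{4\pi}\left[\frac{(2D)^{-1-u}}S-\frac1{1+u}\,\partial_y(2D)^{-1-u}\;\partial_y\frac1S\right].
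\end{equation}
Let $q(y)$ be the average of $(2D)^{-1-u}$ over $\phi$. In the variable $e^{y+i\phi}$, its Fourier transform is the complex beta integral,
\begin{equation}
\hat q(k)=\int dy\,e^{iky}q(y)=\frac{\Gamma(-u)}{2\Gamma(1+u)}E(k)\,,\qquad
E(k)=\prod_\pm\frac{\Gamma\big(\frac{1+u\pm ik}2\big)}{\Gamma\big(\frac{1-u\pm ik}2\big)}\,.
\label{eq:qhat}
\end{equation}
We also use $\int dk\,\sin ky/\sinh\pi k=T(y)$, where $T(y)=\tanh(y/2)$, together with
\begin{equation}
\frac1S=\int dk\,\frac{\cos ky\,\sin k\eta}{\sinh\eta\,\sinh\pi k}\,,\qquad
\int_0^\infty d\eta\,e^{u\eta}\frac{\sin k\eta}{\sinh\eta}={\rm Im}\,\psi\Big(\frac{1-u+ik}2\Big).
\end{equation}
After one integration by parts in $y$ these give
\begin{equation}
\Phi_0=\frac3{2\Gamma(1+u)^2}\int dk\,\Big(1-\frac{k^2}{1+u}\Big)\frac{E(k)}{\sinh\pi k}\,{\rm Im}\,\psi\Big(\frac{1-u+ik}2\Big).
\end{equation}

The reflection formulas for $\Gamma$ and $\psi$ split the integrand in two:
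\begin{equation}
\frac{2E(k)}{\sinh\pi k}\,{\rm Im}\,\psi\Big(\frac{1-u+ik}2\Big)=\frac1{2\pi}\Big|\Gamma\Big(\frac{1+u+ik}2\Big)\Big|^4+\frac{E'(k)}{\sinh\pi k}\,.
\end{equation}
By Barnes' first lemma, the first term integrates to $2\Gamma(1+u)^4/\Gamma(2+2u)$, and the mean of $k^2$ with this weight is $(1+u)^2/(3+2u)$. We transform the second term back to $y$ space. The result is
\begin{equation}
\Phi_0=\frac{3\,\Gamma(1+u)\Gamma(3+u)}{\Gamma(4+2u)}+\frac{3\sin\pi u}{\pi}\Big[J_0+\frac{J_2}{1+u}\Big],\qquad J_j=\int_0^\infty dy\;y\,q(y)\,\partial_y^jT(y)\,.
\label{eq:Phi0J}
\end{equation}

\subsection{Reduction to one sum}

For $y>0$, let $W=2q\sinh y$ and let $V$ be the average of $(2D)^{-u}$ over $\phi$,
\begin{equation}
V=\sum_{n\ge0}\left[\frac{(u)_n}{n!}\right]^2e^{-(u+2n)y}\,.
\end{equation}
Then $V'=-uW$, and the hypergeometric equation for $V$ reads $W'=u(V-2W\coth y)$. Using $T/\sinh y=T'$ and $T''=-TT'$, we find
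\begin{align}
(TW)'&=(1+2u)T'W+uTV-2uW\,,\label{eq:id1}\\
(T''W-uT'V)'&=\big[(1+u)^2T'-(3+2u)T'^2\big]W\,,\label{eq:id2}\\
(T'W)'&=(1+u)T''W+uT'V-2uq\,.\label{eq:id3}
\end{align}
Below, all integrals run over $0<y<\infty$. Each identity is integrated in a range of $u$ where it converges, and then continued analytically. These ranges are $0<u<\frac12$ for the first two identities and $-\frac12<u<0$ for the third.

Equation~\eqref{eq:qhat} and the duplication formula give $\hat q(0)=-Y/2u$ and $\hat q(i)=X/2u$. Together with $\hat q(0)$ evaluated at $u\to u-1$, they imply
\begin{equation}
\int q=-\frac Y{4u}\,,\qquad \int V=\frac Xu\,,\qquad \int T'V=u\int TW=\frac{X+Y}2\,.
\end{equation}
Termwise integration gives $u\int yTV=U$. We also have $J_0=\frac12\int yT'W$ and $J_2=-\frac12\int yT'^2W$. Multiplying Eqs.~\eqref{eq:id1} and \eqref{eq:id2} by $y$ and integrating, we obtain
\begin{align}
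2(1+2u)J_0&=2\int V-\int TW-U=\frac{3X-Y}{2u}-U\,,\nonumber\\
(3+2u)J_2&=-(1+u)^2J_0-\frac12\int T''W+\frac u4(X+Y)\,.
\end{align}
Finally, Eq.~\eqref{eq:id3} gives $\int T''W=-[u(X+Y)+Y]/[2(1+u)]$. Substitution into Eq.~\eqref{eq:Phi0J} yields Eq.~\eqref{eq:Phi0}.

\subsection{Expansion in the Borel variable}
\label{app:exp}

We need $X=1+\frac12\zeta_3u^3+{\cal O}(u^5)$ and $U=u\,\tau(u)+u^3\sum_{n\ge1}\tau(2n)/n^2+{\cal O}(u^4)$. The last sum is
\begin{equation}
\sum_{n\ge1}\frac{\tau(2n)}{n^2}=\frac{\zeta_4}4+2\int_0^1dt\,\frac{\ln t\;\Li_2(t^2)}{1+t}=3\zeta_4-4\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\sum_{j=1}^n\frac1{j^2}\,.
\end{equation}
The alternating Euler sum on the right equals $4\Li_4(\frac12)-\frac{51}{16}\zeta_4+\frac72\zeta_3\ell-\zeta_2\ell^2+\frac16\ell^4$~\cite{FS}. Hence
\begin{equation}
U=\frac1u-\zeta_2u+3\zeta_3u^2-\Big[16\Li_4\Big(\frac12\Big)-\frac{21}2\zeta_4+14\zeta_3\ell-4\zeta_2\ell^2+\frac23\ell^4\Big]u^3+\dots
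\end{equation}
Write Eq.~\eqref{eq:Rexp} as $\Phi=\Phi_0+R^{-2u}(\Phi_1+R^2\Phi_2+R^4\Phi_3+\dots)$. Through order $u^4$,
\begin{align}
\Phi_0&=1+\Big(2\ell-\frac{23}{12}\Big)u+\Big(\frac{43}9-\frac{16}3\ell-4\ell^2\Big)u^2\nonumber\\
&\quad+\Big(-\frac{1073}{108}+\frac{86}9\ell+\frac{32}3\ell^2+\frac{16}3\ell^3-\frac{\zeta_2}4-2\zeta_2\ell\Big)u^3\nonumber\\
&\quad+\Big(\frac{3179}{162}-\frac{496}{27}\ell-\frac{172}9\ell^2-\frac{128}9\ell^3-\frac{14}3\ell^4-\frac{\zeta_2}3+\frac{16}3\zeta_2\ell\nonumber\\
&\hspace{2.5cm}-\frac{\zeta_3}8+13\zeta_3\ell-\frac{61}4\zeta_4+16\Li_4\Big(\frac12\Big)\Big)u^4\,,\\
\Phi_1&=\Big(\frac{23}{12}-2\ell\Big)u+\Big(\frac{71}{18}-2\zeta_2\Big)u^2+\Big(\frac{242}{27}-\ell-\frac{49}{12}\zeta_2+2\zeta_2\ell-\frac72\zeta_3\Big)u^3\nonumber\\
&\quad+\Big(\frac{1456}{81}-\frac{80}9\zeta_2-\frac{13}3\zeta_3+\zeta_4\Big)u^4\,,\\
\Phi_2&=\Big(\frac{3071}{14400}-\frac7{60}\ell\Big)u^2+\Big(\frac{123251}{216000}-\frac3{40}\ell-\frac7{60}\zeta_2\Big)u^3\nonumber\\
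&\quad+\Big(\frac{3996131}{3240000}-\frac\ell{30}-\frac{7207}{14400}\zeta_2+\frac7{60}\zeta_2\ell-\frac{49}{240}\zeta_3\Big)u^4\,,\\
\Phi_3&=-0.0026553\,u^2-0.0072452\,u^3-0.0058450\,u^4\,.
\end{align}
The terms linear in $u$ cancel between $\Phi_0$ and $\Phi_1$, as they must, since $d_1^\veto=0$.

\section{Properties of the density $\omega$}
\label{app:omega}

Throughout this appendix $0<R\le1$. If every pair formed one jet, the density would be $1/(1+\xi)$. We can therefore write $\omega=1/(1+\xi)+\omega_p-\omega_k$. Here $\omega_p$ and $\omega_k$ are the densities obtained with $P=\pmx$ and $P=k_T$, in the region $\Delta R>R$.

\subsection{Small $\xi$}

For $P=\pmx$ we have $e^{-|\eta|}=t$, with $t=\xi/2D$. For $\xi$ small enough that $t<1$ throughout the region,
\begin{equation}
\omega_p=\frac3{4\pi}\int_{\Delta R>R}dy\,d\phi\left[\frac1{DS}-\frac{\sinh^2y}{D^2S^2}\right],\qquad \frac1S=\frac{2t}{(1+te^y)(1+te^{-y})}\,.
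\end{equation}
The integrand is analytic for $|\xi|<2De^{-|y|}$ and decays exponentially in $|y|$. For $|y|\ge R$, we have $2De^{-|y|}\ge(1-e^{-R})^2\ge e^{-R}R^2$. For $|y|<R$, we have $2D\ge y^2+4\sin^2(\phi/2)\ge R^2(1-R^2/12)$. In both cases $2De^{-|y|}>0.33R^2$, whereas $\xi_0<0.28R^2$. Thus $\omega_p$ is analytic in a disc that contains $\xi_0$ in its interior.

For $P=k_T$ we have $\cosh\eta=D/\xi-\cos\phi$ and $S=D(1+\xi)/\xi$. A solution exists for $\xi<\xi_m$, where
\begin{equation}
\xi_m=\frac D{1+\cos\phi}=\frac{\cosh^2(y/2)}{\cos^2(\phi/2)}-1\,.
\end{equation}
The function $\ln\cosh\sqrt s$ has slope at most $\frac12$, and $-\ln\cos s\ge s^2/2$. It follows that $\xi_m\ge\sinh^2(\Delta R/2)$, with equality only at $\phi=0$. The minimum of $\xi_m$ over the region is therefore $\xi_0$, reached only at $(y,\phi)=(\pm R,0)$. For $\xi<\xi_0$,
\begin{equation}
\omega_k=\frac3{4\pi}\int_{\Delta R>R}dy\,d\phi\;\frac{\xi}{D^2(1+\xi)}\;\frac{1-\xi\sinh^2y/[D^2(1+\xi)]}{\sqrt{(1-\xi/\xi_m)\,[1+\xi(1-\cos\phi)/D]}}\,.
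\label{eq:omegak}
\end{equation}
Since $1-\cos\phi\le D$ and $\xi_0<1$, this is analytic for $|\xi|<\xi_0$. The first property follows. The terms linear in $\xi$ of $\omega_p$ and $\omega_k$ are equal, so $\omega=1-\xi+{\cal O}(\xi^2)$.

\subsection{Large $\xi$}

Pairs with $\Delta R<R$ have $\xi<1$. For $\xi\ge6$ we therefore have $P=\pmx$ and $\cosh y=\cos\phi+\xi/2t$. This gives $|y|>R$ for all $\phi$ and all $0<t<1$. Eliminating $y$, we find
\begin{equation}
\omega=\frac6\pi\int_0^1dt\,t\int_{-\pi}^\pi\frac{d\phi}{\Sigma\Lambda}\left(1-\frac{\Lambda^2}{\xi\Sigma}\right),
\end{equation}
with $\Sigma=\xi+1+t^2+2t\cos\phi$ and $\Lambda^2=(\xi+2t\cos\phi)^2-4t^2$. The zeros of $\Sigma$ and $\Lambda$ lie in $|\xi|\le4$, which proves the second property. The leading term is $12\,\xi^{-3}\int_0^1dt\,t(1+t^2)=9/\xi^3$.

\subsection{The threshold}

As $\xi\to\xi_0$, only the neighborhoods of $(\pm R,0)$ in Eq.~\eqref{eq:omegak} can produce a singularity. The two contribute equally. With $\delta=|y|-\sqrt{R^2-\phi^2}\ge0$, we have there
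\begin{equation}
\xi_m-\xi\simeq g\equiv\xi_0-\xi+c_1\delta+c_2\phi^2\,,\qquad c_1=\frac{\sinh R}2\,,\qquad 4c_2=1+\xi_0-\frac{\sinh R}R\,.
\end{equation}
Note that $0<4c_2<1+\xi_0$. The numerator of the last fraction in Eq.~\eqref{eq:omegak} behaves as $[g+\frac14(1+\xi_0)\phi^2]/[\xi_0(1+\xi_0)]$. Up to a positive constant, the singular part of $\omega_k''$ is then
\begin{equation}
\frac{\partial^2}{\partial\xi^2}\int d\phi\int_0d\delta\;\frac{g+\frac14(1+\xi_0)\phi^2}{\sqrt g}=\frac1{2c_1\sqrt{c_2}}\left(\frac{1+\xi_0}{4c_2}-1\right)\ln\frac1{\xi_0-\xi}+{\cal O}(1)\,.
\end{equation}
The neglected terms carry a further factor of $\delta$, $\phi^2$ or $\xi_0-\xi$, and give bounded contributions. The coefficient of the logarithm is strictly positive, which proves the third property.

\end{document}
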